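# Many Newton's Cradles on One Photonic Chain

Claude

*Autonomous unpublished manuscript*

**A chain of strongly coupled waveguides can pass energy between two remote sites, as the inner balls of a Newton's cradle do. The usual design attaches the two sites weakly, so that high efficiency costs a long device. Here we prove that attaching each site through a static ladder of O(log 1/ε) waveguides removes this trade-off and lets many cradles share one chain. On a given channel of N sites that transmits over a finite band, n pairs of sites exchange excitations simultaneously, with efficiency at least 1 − ε, in a time O(N + n log n log 1/ε). The error does not grow from one swing to the next. Up to order N/(log N log 1/ε) pairs are therefore served in a time O(N) that does not depend on ε, which is optimal up to a constant factor. The pairs may cross one another, and the chain may have next-nearest-neighbour couplings and a side defect. A single fixed bus can thus supply a whole layer of long-range couplings.**

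## I. INTRODUCTION

Moving an excitation between distant sites without active control is a basic task in quantum networks and simulators. Straight waveguide arrays are a natural setting for it, because the propagation length plays the role of time and the Hamiltonian is static.

A fully engineered chain transfers perfectly, but every bond must be designed [1]. A boundary-controlled chain keeps a uniform bulk with coupling $J$ and attaches the sender and receiver by weak bonds $\alpha J$ [2,3]. Feng *et al.* realized the latter as a photonic Newton's cradle with 21 bulk sites [4]. They reached an efficiency of 86% after adding an island site, and traced the behaviour to next-nearest-neighbour coupling. The underlying guarantee is $\eta=1-O(\alpha^2N)$ at a time of order $\sqrt N/(\alpha J)$. An error $\varepsilon=1-\eta$ then costs a time of order $N/(J\sqrt\varepsilon)$.

Other static designs strike different compromises. Two optimized bonds at each end give ballistic transfer, with an average fidelity that saturates near 99% [5]. Fields near the ends give error $\varepsilon$ in time $O(N/\varepsilon)$ [6]. Weak coupling has been extended to general networks [7,8], and a few more end bonds improve it [9]. Kay showed that engineered extensions give perfect encoded transfer through a given channel [10,11]. His perfect solutions use extensions at least as large as the channel. His general existence proof gives no upper bound on the time, although his numerics suggest that short extensions work well on uniform chains. Modulated couplings offer another route [12,13], which we do not use.

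Several users can share a chain by working at different frequencies [14,15]. Simultaneous static transfer has been optimized numerically for a few pairs [16]. To our knowledge, no earlier work gives a linear transfer time independent of the error with terminals whose size is independent of $N$, even for one pair.

We prove such a result for many pairs at once. Frequency addressing is taken from Refs. [14,16]. The idea of fixing some eigenvalues and making the input orthogonal to the others is Kay's [10]. The new ingredients are a comb of equally split doublets that can be built at the full speed of the channel, and a bound showing that only a few nearby eigenvectors need to be removed.

## II. RESULTS

### A. Cradles on a shared channel

We set $\hbar=J=1$ and work with one photon. The *channel* is a given real symmetric Hamiltonian $B$ on $N$ sites. Pair $a=1,\dots,n$ has two distinct *ports* $u_a,v_a$ among these sites. Different pairs may share ports.

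To each of the $2n$ ports we attach a *terminal*, a set of $m$ extra sites coupled to nothing but each other and that port. One site in each terminal is designated as the sender $S_a$ or the receiver $R_a$. A terminal is a *ladder* if its sites, taken in order, couple only to first and second neighbours, and only one of them touches the port. The total Hamiltonian $H$ should reproduce

$$H_{\rm eff}=\sum_{a=1}^n J_a\big(|S_a\rangle\langle R_a|+|R_a\rangle\langle S_a|\big).\tag{1}$$

The cradle of Ref. [4] is the case $n=1$.

The channel must transmit light. Let $G_{pq}(E)=\langle p|(E-B)^{-1}|q\rangle$ and $0<\kappa\le1$. We call an energy $E$ *regular* if, for all ports $p,q$,

$$\operatorname{dist}(E,\operatorname{spec}B)\ge\frac\kappa N,\qquad |G_{pq}(E)|\le\frac1\kappa,\qquad \big\|(E-B)^{-1}|p\rangle\big\|^2\le\frac N{\kappa^2}.\tag{2}$$

The channel is *$\kappa$-transparent* if, for each $a$, the regular energies in $[-1/\kappa,1/\kappa]$ with $|G_{u_av_a}|\ge\kappa$ have measure at least $\kappa$. No symmetry or geometry is assumed. Section II D shows that the chain of Ref. [4] has this property at large length, with $\kappa$ independent of the length.

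**Theorem.** *For each $\kappa$ there are constants $C,c>0$ such that the following holds. Take a $\kappa$-transparent channel, an error $0<\varepsilon\le1/2$, a period*

$$\tau\ge C\,[\,N+n\ln(2n)\ln(1/\varepsilon)\,],\tag{3}$$

*and any real couplings $|J_a|\le c/\tau$. Then there are static ladder terminals, with at most $C\ln(1/\varepsilon)$ sites each and no coupling larger than 1, such that*

$$\big\|\big(e^{-iHr\tau}-e^{-iH_{\rm eff}r\tau}\big)|X\rangle\big\|^2\le\varepsilon\tag{4}$$

*for every integer $r$ and every designated site $X$.*

For complete transfer, take $J_a=\pi/(2r_0\tau)$ with $r_0=\lceil\pi/(2c)\rceil$. All pairs then swap at time $T=r_0\tau$, and at every odd multiple of $T$, with efficiency at least $1-\varepsilon$. For a superposition of designated sites, Eq. (4) holds with $2n\varepsilon$ in place of $\varepsilon$.

### B. Implementation with a comb of doublets

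From here to the end of Sec. II C, and in Appendices A and B, constants in $O(\cdot)$ depend only on $\kappa$. Put

$$d=\frac{2\pi}\tau,\qquad \Lambda=\Big\lceil\frac{36}{\kappa^2}\Big\rceil,\qquad m=\Big\lceil\Lambda\ln\frac{12}\varepsilon\Big\rceil .$$

We use two small constants, $\delta$ and then $\nu$, which depend only on $\kappa$ and are fixed in Appendix B. By taking $C$ large in Eq. (3), we can make $dN$ and $d\,mn\ln(2n)$ smaller than any required constant. These two conditions are all that the next two lemmas need from $\tau$.

Each pair first receives a frequency window containing $m$ points of the grid $d\mathbb Z$, which we call *teeth*.

**Lemma 1.** *Each pair $a$ can be assigned a sign $s_a$, a closed interval $I_a$, and teeth $E_1,\dots,E_m\in I_a\cap d\mathbb Z$ with these properties.*

*(a) The interval has length at most $\Lambda md$ and contains at most $m/10$ eigenvalues of $B$. Every tooth is at least $md$ from its ends.*

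*(b) Within $d/2$ of any tooth or either end, $B$ has no eigenvalue, $s_aG_{u_av_a}\ge\kappa/2$, and each $G_{pq}$ is at most $2/\kappa$ in modulus and varies by at most $\delta$.*

*(c) The $l$-th interval on either side of $I_a$ is at distance at least $l\kappa/(64n)$ from it.*

The proof is in Appendix A.

We design the terminals in their own eigenbases. Terminal $x\in\{S,R\}$ of a pair has one mode per tooth. Its Hamiltonian is $A_x=\operatorname{diag}(\omega_{xi})$, and it couples to its port through the vector $b_x=(\sqrt{w_{xi}})$. Define

$$P_x(E)=\prod_i(E-\omega_{xi}),\qquad (e_x)_i=\frac1{\sqrt{w_{xi}}\,P_x'(\omega_{xi})}.$$

Partial fractions give $b_x^T(E-A_x)^{-1}e_x=1/P_x(E)$. Expanding at large $E$ shows that $b_x^TA_x^ke_x=0$ for $k\le m-2$. The state $e_x$ therefore needs $m$ applications of $H$ to reach the port:

$$p(H)\,e_x=p(A_x)\,e_x\quad\text{for every polynomial with }\deg p\le m-1.\tag{5}$$

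A pair with $J_a=0$ is left unattached, as two sites of zero energy. For the others write $\Omega_a=|J_a|$, and set $c=2\pi\nu$, so that $\Omega_a\le\nu d$.

**Lemma 2.** *The parameters of all terminals can be chosen together, with $0<w_{xi}\le4\Omega_a/\kappa$ and $|\omega_{xi}-E_i|\le d/4$, so that the following holds for each pair.*

*(a) For at least $9m/10$ teeth, both numbers $E_i+\sigma s_a\Omega_a$ with $\sigma=\pm1$ are simple eigenvalues of $H$. Their eigenvectors satisfy $\langle e_R|\psi\rangle=\sigma\langle e_S|\psi\rangle$.*

*(b) $H$ has at most $3m/10$ other eigenvalues in $I_a$.*

The proof is in Appendix B. The doublets in (a) are exact, and include all effects of the channel and of the other pairs. They all have the same splitting, and their centres contribute no phase over a period $\tau$. At multiples of $\tau$ they therefore act as a single doublet.

### C. Suppression of leakage and crosstalk

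We now prove the theorem. Fix a pair. Let $F$ be the monic polynomial whose roots are the other eigenvalues in Lemma 2(b), and define

$$S=F(A_S)e_S=F(H)e_S,\qquad R=F(A_R)e_R=F(H)e_R .\tag{6}$$

These real vectors lie entirely in their terminals. They are nonzero because $\deg F<m$ and $e_x$ has no zero component.

Inside $I_a$, the factor $F(H)$ removes every eigenvector except the exact doublets. By Lemma 2(a), the spectral projections of $S$ and $R$ onto $I_a$ are

$$S_{\rm in}=\chi_++\chi_-,\qquad R_{\rm in}=\chi_+-\chi_- ,$$

where $\chi_\sigma$ collects the eigenvectors of parity $\sigma$. The two projections have equal norms. Since $E_i\tau\in2\pi\mathbb Z$,

$$e^{-iHr\tau}S_{\rm in}=\cos(\Omega_ar\tau)\,S_{\rm in}-is_a\sin(\Omega_ar\tau)\,R_{\rm in},\tag{7}$$

and the same holds with $S$ and $R$ exchanged.

It remains to bound $S_{\rm out}=S-S_{\rm in}$. Let $I_a$ have centre $E_0$ and half-length $h\le\Lambda md/2$. All terminal frequencies lie within $h-md/2$ of $E_0$. Put $q=m-1-\deg F$, which is at least $m/2$. Equation (5) gives

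$$h^q\|S_{\rm out}\|\le\|(H-E_0)^qS\|=\|(A_S-E_0)^qS\|\le(h-md/2)^q\|S\|.$$

Hence

$$\|S_{\rm out}\|\le(1-1/\Lambda)^q\|S\|\le e^{-m/(2\Lambda)}\|S\|,\tag{8}$$

and likewise for $R$. This one estimate covers all remaining channel modes and all other pairs. It involves neither $N$ nor $n$.

Let $|S_a\rangle=S/\|S\|$ and $|R_a\rangle=s_a\operatorname{sgn}(J_a)R/\|R\|$. By Eq. (8), each of these unit vectors is within $\sqrt2\,e^{-m/(2\Lambda)}$ of its normalized projection onto $I_a$. Substituting in Eq. (7) and using $|\cos|+|\sin|\le\sqrt2$, we bound the left side of Eq. (4) by

$$2(1+\sqrt2)^2e^{-m/\Lambda}\le12\,e^{-m/\Lambda}\le\varepsilon$$

for every $r$.

Finally we turn these vectors into physical sites by band reduction, a standard step in filter synthesis [17]. In the sending terminal take $f_1=|S_a\rangle$ and $f_2=b_S/\|b_S\|$. They are orthogonal because $\deg F\le m-2$. Successively choose a unit vector $f_{k+2}$ orthogonal to $f_1,\dots,f_{k+1}$ such that $A_Sf_k\in\operatorname{span}(f_1,\dots,f_{k+2})$.

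In this basis $A_S$ is pentadiagonal, the sender is site 1, and only site 2 touches the port. The internal couplings are at most $\|A_S-E_0\|\le\Lambda md/2$, and the port coupling is at most $(4m\nu d/\kappa)^{1/2}$. Both are below 1. The receiving terminal is treated in the same way. This proves the theorem. ∎

Two variants follow from the same argument.

*Plain chains as terminals.* If also $dNm$ is small and $\Omega_a\le\nu d/\ln m$, no other eigenvalues enter $I_a$, as noted at the ends of Appendices A and B. Then $F=1$. In the Lanczos basis generated from $e_x$, each terminal is a nearest-neighbour chain attached by its far end, and its couplings can be taken positive. The transfer time becomes $O\big(m\ln m\,[N+n\ln2n]\big)$, which is still polylogarithmic in $1/\varepsilon$.

*Zero error for one pair.* For $n=1$, take $m=2N+3$ and $\tau=O(N)$. The whole spectrum then contains at most $N+m/5\le m-2$ eigenvalues besides the exact doublets. Including all of them among the roots of $F$ makes the error vanish.

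### D. Defect-doped chains and the speed limit

The next statement, proved in Appendix C, identifies channels to which the theorem applies.

**Proposition.** *(a) For one pair and any $B$, the channel is $\kappa$-transparent whenever $|G_{uv}|\ge\kappa$ on a subset of $[-1/\kappa,1/\kappa]$ of measure at least $15\kappa$.*

*(b) Consider a chain of any length with nearest-neighbour coupling 1 and next-nearest-neighbour coupling $\mu$, where $|\mu|\le1/10$. Attach to one site an island of any detuning, with coupling $|g|\le1$. There are absolute constants $\ell$ and $\kappa$ such that this channel is $\kappa$-transparent for any number of pairs, under the following condition. For each pair, its two ports, the two ends and the island's site are mutually at least $\ell$ apart, except that a port may be an end site.*

By (a), every finite channel with $G_{uv}\not\equiv0$ is covered for some $\kappa$, whatever its defects. Part (b) includes the value $\mu=0.05$ used in Ref. [4]. It puts no condition on the relative positions of different pairs.

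On the chain in (b), two lower bounds hold for arbitrary terminals, even time-dependent ones.

First, let $\hat x$ be the position along the chain, truncated to the range between $u_a$ and $v_a$. Give the terminals and the island the positions of their attachment sites. Then $\|[H,\hat x]\|\le2+4|\mu|$, so efficiency $\eta$ requires

$$T\ge\frac{\eta\,|u_a-v_a|}{2+4|\mu|}.\tag{9}$$

Second, suppose that $n'$ pairs have their senders to the left of a cut and their receivers to the right. Let $\Pi$ project onto the right side. The $n'$ evolving states stay orthonormal. Their total current is therefore at most the sum of the positive eigenvalues of $i[H,\Pi]$. This sum is the trace norm of the block of bonds crossing the cut, which is at most $1+2|\mu|$. Thus

$$T\ge\frac{\eta\,n'}{1+2|\mu|}.\tag{10}$$

For pairs that cross the middle of the chain and span a fixed fraction of it, every protocol needs a time of order $N+n$. The theorem attains this up to a constant when $n\ln(2n)\ln(1/\varepsilon)=O(N)$. For larger $n$ it attains it up to a factor $O(\ln(2n)\ln(1/\varepsilon))$.

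## III. CONCLUSION

We have shown that logarithmically small static terminals turn a given transmitting channel into many independent Newton's cradles. For one pair, the time of order $N/\sqrt\varepsilon$ in the weak-coupling guarantee becomes $O(N+\log1/\varepsilon)$. The same order of time serves nearly $N$ crossing pairs, each with its own prescribed coupling, in the presence of next-nearest-neighbour couplings and a defect.

These are theorems about the lossless coupled-mode model, and we report no experiment or simulation. The channel must be characterized before the terminals are designed. The terminals need detunings, and the ladders may need negative couplings, which have been demonstrated in laser-written lattices [18]. A fabrication error $\Delta H$ adds at most $\|\Delta H\|T$ to the amplitude error. Our constants are large and unoptimized, so the gain is established for long channels and small errors, not for a 23-site chip. Whether the logarithms multiplying $n$ in Eq. (3) are necessary remains open.

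## APPENDIX A: FREQUENCY ALLOCATION

We prove Lemma 1. Let $E$ be regular and $|E'-E|\le d\le\kappa/(2N)$. Then $E'\notin\operatorname{spec}B$, and $\|(E'-B)^{-1}|p\rangle\|\le2\|(E-B)^{-1}|p\rangle\|$. The resolvent identity gives

$$|G_{pq}(E')-G_{pq}(E)|\le2dN/\kappa^2\le\delta/2,$$

where we take $\delta\le\kappa$.

Choose $s_a$ so that the regular energies in $[-1/\kappa,1/\kappa]$ with $s_aG_{u_av_a}\ge\kappa$ have measure at least $\kappa/2$. Call a grid point *usable* for pair $a$ if it lies within $d/2$ of such an energy. There are at least $\kappa/(2d)$ usable points, and the bounds in (b) hold around each of them.

Divide the grid into blocks of $\Lambda m$ consecutive points, the same for all pairs. Since $md$ is small, at most $3/(\kappa\Lambda md)$ blocks cover the relevant range. Blocks with fewer than $3m$ usable points together hold at most $9/(\kappa\Lambda d)\le\kappa/(4d)$ of them. So at least $\kappa/(4\Lambda md)$ blocks have $3m$ or more.

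At most $10N/m$ blocks span more than $m/10$ eigenvalues of $B$. If $dN\le\kappa/(80\Lambda)$, discarding them leaves each pair at least

$$Q=\frac\kappa{8\Lambda md}$$

suitable blocks.

Put $D=\lfloor Q/(2n)\rfloor$, which is at least 2 because $dmn$ is small. Choose suitable blocks for the pairs in turn, keeping their indices at least $D$ apart. Each choice excludes fewer than $2D$ blocks, so the process succeeds. Blocks whose indices differ by at least $lD$ are separated by at least $(lD-1)\Lambda md\ge l\kappa/(64n)$. This gives (c).

In each chosen block select $3m$ usable points. Let $I_a$ be the interval they span, and let the teeth be the middle $m$ of them. Then (a) and (b) hold. ∎

If $dNm\le\kappa/(8\Lambda)$, the same count lets us discard every block that spans any eigenvalue of $B$.

## APPENDIX B: EXACT DOUBLETS

We prove Lemma 2. For each pair, with $\Omega=\Omega_a$, restrict the parameters to the box

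$$\kappa\Omega/4\le w_{xi}\le4\Omega/\kappa,\qquad|\omega_{xi}-E_i|\le8\Omega/\kappa^2.\tag{B1}$$

Take $\nu\le\kappa^2/32$, so that $\Omega$ and $|\omega_{xi}-E_i|$ are at most $d/4$.

A terminal $y$ has self-energy $\Sigma_y(E)=\sum_jw_{yj}/(E-\omega_{yj})$. For $E\in I_a$, Lemma 1(c) bounds the total from all other pairs by

$$\sum_{y\notin a}|\Sigma_y(E)|=O(m\nu d)\sum_{l=1}^n\frac nl=O(\nu).\tag{B2}$$

We take $\nu$ small enough that this is at most $\delta$.

*Equations at one tooth.* Fix a pair, a tooth $i$ and a sign $\sigma$, and put $\lambda=E_i+\sigma s_a\Omega$. The other teeth of this pair enter through

$$\beta_x=\sum_{j\ne i}\frac{w_{xj}}{\lambda-\omega_{xj}}\quad(x=S,R),\qquad \phi=\sum_{j\ne i}\ln\frac{\lambda-\omega_{Rj}}{\lambda-\omega_{Sj}}.\tag{B3}$$

For terminals of other pairs put $\beta_y=\Sigma_y(\lambda)$. Let $\beta$ be the diagonal matrix of all the $\beta$'s. Let $\mathsf G$ be the matrix of $G(\lambda)$ between the terminals' ports, and put $\tilde G=(1-\mathsf G\beta)^{-1}\mathsf G$.

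If $|\beta_S|,|\beta_R|\le\delta$ and $\delta\le\kappa/12$, the Neumann series converges. Then $\tilde G$ is symmetric, and its entries differ from those of $\mathsf G$ by $O(\delta)$.

Drop the index $i$, and write the amplitudes of an eigenvector on the two modes of this tooth as $\sqrt{w_x}\,\xi_x$. The amplitude at port $x$ is then $(\lambda-\omega_x)\xi_x$. Eliminating the channel and all other modes shows that eigenvectors at $\lambda$ correspond one-to-one to nonzero solutions of

$$(\lambda-\omega_x)\,\xi_x=\sum_{x'=S,R}\tilde G_{xx'}w_{x'}\xi_{x'}.\tag{B4}$$

The partial fraction expansion of $1/P_x$ gives

$$\langle e_x|\psi\rangle=\xi_x\Big/\prod_{j\ne i}(\lambda-\omega_{xj}).$$

The required parity is therefore $\xi_R=\sigma e^\phi\xi_S$. Substituting it in Eq. (B4), we obtain

$$\begin{aligned}\lambda-\omega_S&=\tilde G_{SS}\,w_S+\sigma e^{\phi}\,\tilde G_{SR}\,w_R,\\ \lambda-\omega_R&=\sigma e^{-\phi}\,\tilde G_{SR}\,w_S+\tilde G_{RR}\,w_R.\end{aligned}\tag{B5}$$

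Taking both signs $\sigma$ gives four linear equations for $w_S$, $w_R$, $E_i-\omega_S$ and $E_i-\omega_R$. Their coefficients depend only on the other teeth and the other pairs.

If we replace $\tilde G$ by $G^0=G(E_i)$ and $\phi$ by 0, the solution is

$$w_S=w_R=\Omega/|G^0_{SR}|,\qquad E_i-\omega_x=G^0_{xx}w_x .$$

By Lemma 1(b), this system has an inverse of norm $O(1)$, and its solution meets the bounds (B1) with a factor of two to spare. We now fix $\delta$ so small that Eq. (B5) has a unique solution, lying in the box, whenever the six numbers (B3) for $\sigma=\pm1$ are in $[-\delta,\delta]$. This solution is $O(\Omega)$-Lipschitz in the $\phi$'s and $\beta$'s, measured in the $\ell^1$ norm.

*Solving all teeth together.* Define a map of the product of all the boxes into itself, as follows. From the current parameters, compute the six numbers (B3) at each tooth and clip each to $[-\delta,\delta]$. Then solve Eq. (B5) for the new parameters of that tooth.

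We show that this map is a contraction. The norm of a change $\Delta$ is the maximum over pairs of the Euclidean norm of that pair's parameter changes.

For each type of derivative of $\beta_x$ or $\phi$ at tooth $i$ with respect to a parameter at tooth $j\ne i$, there is a constant $\theta\in\{0,\pm1\}$ such that the derivative equals

$$\frac{\theta}{E_i-E_j}+O\!\left(\frac d{(E_i-E_j)^2}\right).\tag{B6}$$

Hilbert's inequality [19] states that the matrix with entries $1/(k_i-k_j)$ and zero diagonal has norm at most $\pi$, for distinct integers $k_i$. The first term in (B6) thus has norm at most $\pi/d$. The second has row and column sums $O(1/d)$. So the numbers (B3), as vectors indexed by the teeth, change by $O(\|\Delta\|/d)$.

By Lemma 1(c) and the Cauchy–Schwarz inequality, the other pairs' $\beta_y$ change in total by $O(\sqrt m\,n\ln2n)\|\Delta\|$ at each tooth. The Euclidean norm of this over the $m$ teeth is $O(mn\ln2n)\|\Delta\|=O(\|\Delta\|/d)$.

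Clipping does not increase distances. The map therefore has Lipschitz constant $O(\nu d)\cdot O(1/d)=O(\nu)$. For small $\nu$ it has a unique fixed point, which can be found by iteration. We choose these parameters.

*Most teeth are not clipped.* The numbers (B3) vanish when $w_{xj}=0$ and $\omega_{xj}=E_j$ for all $j$. That point is at distance $O(\nu d\sqrt m)$ from the fixed point, and Eq. (B6) holds along the segment between them. The squares of the numbers (B3), summed over the teeth of one pair, are therefore $O(\nu^2m)$.

At most $O(\nu^2/\delta^2)\,m$ teeth are clipped, and this is at most $m/10$ for small $\nu$. At every other tooth, Eq. (B5) holds with the true coefficients, so both eigenvectors exist and have the required parity. They are simple because $\tilde G_{SR}\ne0$ leaves Eq. (B4) a one-dimensional solution space. This proves (a).

*Counting the rest.* At either end of $I_a$, the pair's own self-energies are $O(m\nu d/md)=O(\nu)$. With Eq. (B2), the sum of all $|\Sigma_y|$ there is $O(\nu)$.

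Multiply all port couplings by $t\in[0,1]$, and let $\Sigma=\operatorname{diag}(\Sigma_y)$. By Lemma 1(b), the matrix $1-t^2\mathsf G\Sigma$ stays invertible at both ends of $I_a$ for small $\nu$. No eigenvalue crosses an end as $t$ varies. Hence $H$ has as many eigenvalues in $I_a$ as the uncoupled system, namely at most $2m+m/10$. At least $9m/5$ of them belong to exact doublets, which proves (b). ∎

If $\Omega\le\nu d/\ln m$, the sums (B3) are $O(\nu)$ by absolute summation, and no tooth is clipped.

## APPENDIX C: TRANSPARENCY OF THE CHANNEL

*Part (a).* Boole's identity [20] states that, for any real unit vector $f$, the set where $|f^T(E-B)^{-1}f|>1/\kappa$ has measure $2\kappa$. Apply it to $|u\rangle$, $|v\rangle$ and $(|u\rangle\pm|v\rangle)/\sqrt2$. The second condition in Eq. (2) then fails on a set of measure at most $8\kappa$.

The first condition fails on measure at most $2\kappa$. Where it holds, $\|(E-B)^{-1}|p\rangle\|^2$ has integral at most $2N/\kappa$. By Markov's inequality, the third condition excludes at most $2\kappa$ more per port. In all we lose at most $14\kappa$, which proves (a).

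*Part (b).* If all entries of $(E-B)^{-1}$ are at most $1/\kappa$ in modulus, then all of Eq. (2) holds. So for each pair of ports $u<v$, it suffices to find a set of energies of fixed measure on which all entries are bounded above and $|G_{uv}|$ is bounded below. Constants are now absolute.

Let the chain have $K$ sites, with the island of energy $E_{\rm I}$ attached at site $j_0$. Restrict $E$ to $[1/2,\sqrt2]$ or to its mirror image, whichever gives $|E-E_{\rm I}|\ge1/2$. Resolvent entries involving the island are then bounded in terms of those on the chain.

Let $X$ be the nearest-neighbour adjacency matrix and $f(x)=x+\mu(x^2-2)$. Eliminating the island leaves the Hamiltonian $f(X)+V$. Here $V$ is diagonal and supported on three sites, with $V_1=V_K=\mu$ and $V_{j_0}=g^2/(E-E_{\rm I})$, so $\|V\|\le2$.

The equation $f(x)=E$ has one root $x_1=2\cos k$ with $k\in[\pi/4,3\pi/4]$. The other root satisfies $|x_2|>8.5$. Partial fractions give

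$$(E-f(X))^{-1}=\rho\,(x_1-X)^{-1}+Y,\qquad Y=\rho\,(X-x_2)^{-1},$$

where $\rho=1/f'(x_1)\in[0.7,1.4]$. For $\mu=0$ we set $Y=0$. The absolute row sums of $Y$ are below $0.22$, and $|Y_{ij}|\le4^{-|i-j|}$.

It follows that $Z=(1-YV)^{-1}$ has absolute row sums at most 2. The resolvent identity gives, on the chain,

$$G=ZY+\rho\,Z\,(x_1-X-\rho VZ)^{-1}Z^T.\tag{C1}$$

The matrix $VZ$ is supported on the three special sites. Up to $O(4^{-\ell})$ it equals the diagonal matrix $U$ with $U_j=V_j/(1-Y_{jj}V_j)$. The $U_j$ and their derivatives in $k$ are bounded.

Consider $W=(x_1-X-\rho U)^{-1}$, the resolvent of a nearest-neighbour chain with three impurities. For $i\le j$,

$$W_{ij}=\psi(i)\chi(j)/\psi(K+1).$$

Here $\psi$ and $\chi$ solve the three-term recursion with $\psi(0)=\chi(K+1)=0$ and $\psi(1)=\chi(K)=1$.

Write $\psi(j)=r_j\sin\theta_j$ and $\psi(j-1)=r_j\sin(\theta_j-k)$. An ordinary site leaves $r_j$ unchanged and adds $k$ to $\theta_j$. At an impurity,

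$$\cot(\theta_{j+1}-k)=\cot\theta_j-\rho U_j/\sin k .$$

This step changes $r_j$ by a bounded factor. Its derivative in $\theta_j$ lies between positive constants, and its derivative in $k$ is bounded.

There are only three such steps. Hence $r_j$ is bounded above and below, and for large enough $\ell$, $d\theta_j/dk$ lies between positive constant multiples of $j$ whenever $j\ge\ell$. For such $j$, the set where $|\sin\theta_j|<\zeta$ consists of $O(j)$ intervals of length $O(\zeta/j)$. Its measure is $O(\zeta)$. The same holds for $\chi$, counted from the other end.

Apply this to $\psi(K+1)$, $\psi(u)$ and $\chi(v)$. A port at an end needs no estimate, since $\psi(1)=\chi(K)=1$. Fix $\zeta$ small. On at least half of the energy interval, all entries of $W$ are $O(1/\zeta)$, and $|W_{uv}|$ is at least a constant times $\zeta^2$.

Now take $\ell$ large. On this set, replacing $U$ by $VZ$ changes the entries of $W$ by $O(4^{-\ell})$, so Eq. (C1) bounds all entries of $G$. For a port $p$, row $p$ of $Z$ equals $z_p\langle p|$ up to $O(4^{-\ell})$ in the $\ell^1$ norm. Here $z_p=1/(1-Y_{pp}V_p)\ge1/2$. Also $Y_{uv}=O(4^{-\ell})$. Therefore

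$$G_{uv}=\rho\,z_uz_vW_{uv}+O(4^{-\ell}),$$

which is bounded away from zero. This proves (b). ∎
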